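\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bpi}{{\boldsymbol\pi}}

\begin{document}

\title{Excitonic order in a single sheet of Dirac fermions with unscreened Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a single sheet of spin-1/2 lattice Dirac fermions with $1/r$ repulsion has excitonic long-range order in its ground state at every sufficiently large finite coupling. The order is a spin triplet if the on-site repulsion exceeds the Madelung threshold, and a charge density wave if it lies below it. The proof treats the full many-body Hamiltonian. Its only numerical input is a recent certified bound for the Heisenberg antiferromagnet.
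\end{abstract}

\maketitle

Whether Coulomb repulsion alone can make two-dimensional Dirac fermions massive is one of the oldest questions in the theory of graphene.

Khveshchenko \cite{K} addressed it with a statically screened gap equation and found chiral symmetry breaking (CSB) when the number $N$ of spin components is below $N_c=8/\pi$. He also suggested that the true $N_c$ may be less than the physical value $N=2$, so that no coupling would be strong enough to order an isolated sheet. Later Dyson-Schwinger calculations depend strongly on the truncation. For $N=2$ they give critical values of $e^2/\varepsilon_0v$ such as $0.92$ \cite{GGG}, $3.2$ \cite{WL} and $7.7$ \cite{PFS}, and self-consistent screening changes the answer again \cite{Carr}. Monte Carlo simulations find order at strong coupling by extrapolating from finite lattices \cite{DL,QMC,Tang}.

Rigorous proofs of CSB have relied on an infinite gauge coupling \cite{SS}, or on a short-ranged four-fermion term placed in the ordering channel \cite{GK,FG}. The work closest to ours is very recent. Chadha {\it et al.} \cite{Chadha} gave a computer-assisted proof of N\'eel order in the spin-1/2 Heisenberg model on the square lattice. Mishra and Senthilkumar \cite{MS} carried it over, by a multiscale analysis, to the strongly coupled Hubbard model with uniform hopping. That model has neither Dirac points nor long-range forces.

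In this Letter we prove CSB at $N=2$ and finite coupling for two-dimensional Dirac fermions whose only interaction is the density-density repulsion with its full $1/r$ tail. To our knowledge this is the first such proof. The main step is an infrared bound for the spin fluctuations, Eq.~(\ref{IR}), which we extract from the hopping term. It leads to the lower bound (\ref{main}) on the order parameter. We also determine, for every $N$, when the charge density wave (CDW) proposed in Ref.~\cite{K} occurs at strong coupling.

We regularize the Dirac Hamiltonian of Ref.~\cite{K} by staggered fermions \cite{Susskind}, that is, by the square lattice with flux $\pi$ per plaquette. This lattice has the same continuum limit as the honeycomb one \cite{QMC}. On an $L\times L$ torus with $L=6,10,14,\dots$, and with unit hopping and lattice spacing,
\be
H=K+gW,\qquad K=\sum_bK_b,\qquad
K_b=-t_{xy}\sum_{\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad
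W=\frac12\sum_{x,y}V(x-y)Q_xQ_y .
\label{H}
\ee
Here $b=\{x,y\}$ runs over bonds, $\sigma$ takes $N$ values, $Q_x=\sum_\sigma n_{x\sigma}-N/2$, $t_{x,x+e_1}=1$ and $t_{x,x+e_2}=(-1)^{x_1}$. The bands $\pm2(\cos^2k_1+\cos^2k_2)^{1/2}$ have two Dirac cones per spin component. The coupling is $g=e^2/\varepsilon_0$, which is that of Ref.~\cite{K} divided by $\pi$. The potential is
\be
V(x)=u\,\delta_{x,0}+\sum_{n\in{\mathbb Z}^2:\ x+nL\ne0}\frac{e^{-|x+nL|/L}}{|x+nL|},
\ee
where $u$ fixes the on-site repulsion. The exponential only makes the sum over images converge, and $V(x)\to1/|x|$ for $x\neq0$ as $L\to\infty$. Translations and $90^\circ$ rotations preserve the product of the $t_{xy}$ around every loop, so they are symmetries up to a gauge transformation.

We write $\la\cdots\ra$ for the zero-temperature limit of the Gibbs state of $H$, which has mean density $N/2$ by particle-hole symmetry. We represent it by a unit vector $\Omega$, using a purification if the ground state is degenerate. We put $\cH=H-E_0\ge0$, where $E_0$ is the ground state energy. Positive constants $C$ and $c$ depend only on $u$ and $N$.

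The sign $s_x=(-1)^{x_1+x_2}$ anticommutes with the hopping matrix, so $\sum_xs_xc^\dagger_{x\sigma}c_{x\sigma}$ is the lattice form of the Dirac mass $\overline\Psi_\sigma\Psi_\sigma$. The singlet (CDW) order parameter and, for $N=2$, the triplet one are
\be
m_S^2=L^{-4}\Big\la\Big(\sum_xs_xQ_x\Big)^2\Big\ra,\qquad
m_T^2=L^{-4}\Big\la\Big(\sum_xs_xS^z_x\Big)^2\Big\ra,
\ee
with $S^z_x=(n_{x\uparrow}-n_{x\downarrow})/2$. In the continuum the two masses are related by a chiral rotation, and either breaks $U(4)$ to $U(2)\times U(2)$. By CSB we mean that one of them stays bounded away from zero as $L\to\infty$. At $g=0$ both vanish in this limit, by Wick's theorem.

We first collect the properties of $V$. Writing $e^{-r/L}/r$ as a superposition of Gaussians gives its Fourier transform,
\be
\hat V(k)=u+\frac2{\sqrt\pi}\int_0^\infty d\zeta\,e^{-1/(2\zeta L)^2}\,[\theta_\zeta(k_1)\theta_\zeta(k_2)-1],\qquad
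\theta_\zeta(p)=\sum_{n\in\mathbb Z}e^{-\zeta^2n^2+inp}.
\ee
With $q=e^{-\zeta^2}$, Jacobi's product is $\theta_\zeta(p)=\prod_{m\ge1}(1-q^{2m})(1+2q^{2m-1}\cos p+q^{4m-2})$. It shows that $0<\theta_\zeta(\pi)<1$ and $\theta_\zeta(p)\ge\theta_\zeta(\pi)[1+2q(1+\cos p)]$. Poisson summation gives $\theta_\zeta(p)\le C\zeta^{-1}e^{-p^2/4\zeta^2}$ for $\zeta\le1$ and $|p|\le\pi$, whence $|\hat V(k)|\le C/|k|$. Let $\bpi=(\pi,\pi)$ and $\lambda_k=4-2\cos k_1-2\cos k_2$. Then
\be
\hat V(k)\ge\hat V(\bpi)+c\lambda_{k-\bpi},\qquad
\lambda_k\hat V(k)^2\le C,\qquad
\hat V(\bpi)\downarrow u-u_M\quad(L\to\infty),
\label{V}
\ee
where $u_M=(2/\sqrt\pi)\int_0^\infty[1-\theta_\zeta(\pi)^2]\,d\zeta\approx1.6155$ is the Madelung constant of the square lattice. For $u>u_M$ every charge distribution has positive energy, as it does in the continuum, so electrostatics alone favors no order. This is the main case, and we assume $u>u_M$ until further notice.

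Two elementary facts will be used repeatedly. First, let $X$ be Hermitian and suppose that $\cH-aX+a^2\kappa/2\ge0$ for all real $a$. Then
\be
\la X^2\ra^2\le\tfrac12\kappa\,\la X\cH X\ra .
\label{second}
\ee
To see this, take the expectation in $(1+aa'X)\Omega$. The term linear in $a$ must vanish, and the quadratic term gives $a'^2\la X\cH X\ra-2a'\la X^2\ra+\kappa/2\ge0$ for all real $a'$. Second, $W$ commutes with all charges and spins. For $X=\sum_x\varphi_xQ_x$ with real $\varphi$, therefore,
\be
\la X\cH X\ra=\tfrac12\la[X,[K,X]]\ra=-\tfrac12\sum_b(\varphi_x-\varphi_y)^2\la K_b\ra .
\label{fsum}
\ee
For $N=2$ and $X=\sum_x\varphi_xS^z_x$ the same holds with $1/8$ in place of the last $1/2$.

For even $N$, charge fluctuations are controlled by the argument of Kubo and Kishi \cite{KK}. Replace $Q$ in $W$ by $Q-h$ with real $h$, apply the Trotter formula, and decouple $W$ by a real Gaussian field $\phi$. The partition function becomes a limit of averages of $e^{-i\sum\phi\cdot h}z(\phi)^N$, where $z(\phi)$ is the trace for one spin component coupled to $i\phi\cdot(n-\frac12)$. The hopping is real, so $\overline{z(\phi)}=z(-\phi)$. The transformation $c_x\to s_xc^\dagger_x$ gives $z(-\phi)=z(\phi)$. Hence $z^N\ge0$, and the partition function is largest at $h=0$. At zero temperature this says that $\cH-g\,Q\cdot Vh+\frac g2h\cdot Vh\ge0$, and Eq.~(\ref{second}) yields
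\be
\la X^2\ra^2\le\frac{h\cdot Vh}{2g}\,\la X\cH X\ra,\qquad X=Q\cdot Vh .
\label{KK}
\ee
The choice $h_x=s_x$, together with Eq.~(\ref{fsum}), gives
\be
m_S^2\le\frac{C}{L^2\sqrt g}\qquad(N\ {\rm even},\ u>u_M).
\label{noCDW}
\ee
Thus the CDW is absent at every coupling, and we turn to the triplet.

Let $N=2$ and $g\ge1$, and label the spin components by $\sigma=\pm1$. Let $P_b$ project on $Q_x=Q_y=0$. We shall use the fact that an operator $A$ with $PAP=0$, for some projector $P$, satisfies $|\la A\ra|\le2\|A\|\la1-P\ra^{1/2}$ in any state. Since $P_bK_bP_b=0$, we have $|\la K_b\ra|\le C\la Q_x^2\ra^{1/2}$. A singly occupied trial state gives $E_0\le0$, while $W\ge c\,\cN$ with $\cN=\sum_xQ_x^2$. Hence $g\la Q_x^2\ra\le C\la Q_x^2\ra^{1/2}$, which proves the first two of the estimates
\be
\la Q_x^2\ra\le C/g^2,\qquad|\la K_b\ra|\le C/g,\qquad\la\Phi_x^2\ra\le C/g .
\label{apriori}
\ee
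Here $\Phi_x=\sum_yV(x-y)Q_y$ is the electrostatic potential. The third estimate follows from Eqs.~(\ref{KK}) and (\ref{fsum}) with $h=\delta_x$, because $L^{-2}\sum_k\lambda_k\hat V(k)^2\le C$. It shows that the potential fluctuates little, although $V$ is not summable.

Next we set up reflection positivity, combining Lieb's argument for the hopping \cite{Lieb} with that of Ref.~\cite{FILS} for the long-range force. This step holds for all $N$ and $u$. Cut the torus into the half $\Lambda_1=\{1\le x_1\le L/2\}$ and its mirror image under $\bar x=(1-x_1,x_2)$. All other cuts through bonds are equivalent to this one by symmetry. Multiply $c_x$ by $(-1)^{x_1}$ for $1-L/2\le x_1\le0$. Since $L/2$ is odd, all bonds across the cut then have $t=1$, and $t_{\bar x\bar y}=-t_{xy}$ for the bonds inside $\Lambda_1$.

The real matrix $V(x-\bar y)$, with $x,y\in\Lambda_1$, is positive semidefinite. Indeed,
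\be
\frac{e^{-|x|/L}}{|x|}=\int\frac{d^2p}{2\pi E_p}\,e^{-E_p|x_1|+ip_1x_2},\qquad E_p=(p^2+L^{-2})^{1/2}.
\ee
The images in the second direction only make $p_1$ discrete. Those in the first direction give $[e^{-E_p\ell}+e^{-E_p(L-\ell)}]/(1-e^{-E_pL})$ with $\ell=x_1+y_1-1$, and each of the two terms factorizes. So $V(x-\bar y)=\sum_jw_j(x)w_j(y)$ with real $w_j$.

Let $\vartheta$ be the linear automorphism $c_{x\sigma}\to c^\dagger_{\bar x\sigma}$, $c^\dagger_{x\sigma}\to c_{\bar x\sigma}$, for which $\vartheta Q_x=-Q_{\bar x}$. If $H_1$ is the part of $H$ inside $\Lambda_1$, then
\be
H=H_1+\vartheta H_1-\sum_{x,\sigma}\big(c^\dagger_{x\sigma}\,\vartheta c^\dagger_{x\sigma}-c_{x\sigma}\,\vartheta c_{x\sigma}\big)-\sum_jJ_j\,\vartheta J_j,\qquad
J_j=\sqrt g\sum_{y\in\Lambda_1}w_j(y)Q_y ,
\label{split}
\ee
where $x$ runs over the sites of $\Lambda_1$ next to the cut. Denote the operators $c^\dagger_{x\sigma}$, $c_{x\sigma}$, $J_j$ in these sums collectively by $\Gamma_i$.

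At finite inverse temperature $\beta$, let $X$ be a real polynomial in bilinears $c^\dagger(\tau)c(\tau')$ belonging to $\Lambda_1$, and define the real functions
\be
F[X]_n(i_1\tau_1,\dots,i_n\tau_n)=Z^{-1/2}\,{\rm Tr}_{\Lambda_1}\,{\rm T}\big[e^{-\int H_1d\tau}\,X\,\Gamma_{i_1}(\tau_1)\cdots\Gamma_{i_n}(\tau_n)\big].
\ee
Here $Z={\rm Tr}\,e^{-\beta H}$, the times lie in $[-\beta/2,\beta/2]$, and T is the fermionic time ordering. These functions are antisymmetric in their fermionic arguments and symmetric in the others, and they grow at most exponentially with $n$. They form a vector $F[X]$ in an auxiliary Fock space with norm $\|F\|^2=\sum_n(n!)^{-1}\sum_i\int F_n^2$.

Now expand $e^{-\beta H}$ in the last two sums of Eq.~(\ref{split}). Charge conservation in $\Lambda_1$ requires equal numbers $m$ of the vertices $c^\dagger\vartheta c^\dagger$ and $c\,\vartheta c$. Moving all the operators of $\Lambda_1$ to the left gives the sign $(-1)^{m(2m-1)}=(-1)^m$, which cancels the signs of the $m$ vertices of the second kind. The trace then factorizes, and the thermal average is a scalar product:
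\be
\la{\rm T}\,X\,\vartheta X'\ra_\beta=(F[X],F[X']).
\label{RP}
\ee

The useful feature of this representation is that inserting an electron operator next to the cut amounts to fixing one argument of $F$. It therefore acts as a canonical annihilation operator in the auxiliary space. Return to $N=2$, take a real, bounded, symmetric kernel $f(\tau,\tau')$, and define, for use inside time-ordered products,
\be
O_x[f]=s_x\int d\tau\,d\tau'\,f(\tau,\tau')\sum_\sigma\sigma\,c^\dagger_{x\sigma}(\tau)c_{x\sigma}(\tau').
\ee
This is gauge invariant, and $\vartheta O_x=O_{\bar x}$. If $O^\alpha=\sum_x\alpha_xO_x$ is a real combination over the sites next to the cut, then $F[XO^\alpha]=BF[X]$, where $B$ annihilates a pair of auxiliary fermions. Diagonalizing $f$ brings it to the form $B=\sum_lb_l\psi_l\psi_l'$, in which all the modes $\psi_l,\psi_l'$ are orthonormal. Consequently
\be
[B,B^\dagger]=\sum_lb_l^2\,(1-\psi_l^\dagger\psi_l-\psi_l'^\dagger\psi_l')\le\sum_lb_l^2=2\|f\|^2\sum_x\alpha_x^2 ,
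\label{CAR}
\ee
where $\|f\|$ is the $L^2$ norm.

This inequality takes the place of the exchange term on which the usual Gaussian domination rests \cite{FSS,DLS}. Orient the bonds, fix $\eta=\pm1$, and for real $\alpha_b$ put
\be
X(\alpha)=\sum_{b=(x,y)}\alpha_b\,(O_x-\eta O_y),\qquad
{\cal Q}(\alpha)=\eta\,\la{\rm T}X(\alpha)^2\ra_\beta-2\|f\|^2\sum_b\alpha_b^2 .
\ee
We claim that ${\cal Q}\le0$. For a given cut, write $X=X_1+\eta\,\vartheta X_2+(O^\alpha-\eta\,\vartheta O^\alpha)$. Here $X_1$ and $X_2$ belong to $\Lambda_1$, and the bracket collects the crossing bonds. Let $F_0=F[1]$, which is a unit vector, let $F_j=F[X_j]$, and let $\xi=(B^\dagger-\eta B)F_0$. Equation (\ref{RP}) gives
\begin{align}
\eta\la{\rm T}X^2\ra_\beta
&=\eta\sum_{j=1,2}\la{\rm T}X_j^2\ra_\beta+2(F_1,F_2)+2\eta\,(\xi,F_1-F_2)+2\eta\,(F_0,B^2F_0)-2\|BF_0\|^2\nonumber\\
&=\sum_{j=1,2}\big[\eta\la{\rm T}X_j^2\ra_\beta+\|F_j\|^2\big]-\|F_1-F_2-\eta\xi\|^2+(F_0,[B,B^\dagger]F_0).
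\end{align}
The $j$th square bracket equals $\frac\eta2\la{\rm T}(X_j+\eta\,\vartheta X_j)^2\ra_\beta$. With Eq.~(\ref{CAR}) we obtain
\be
{\cal Q}(\alpha)\le\tfrac12{\cal Q}(\alpha^1)+\tfrac12{\cal Q}(\alpha^2).
\ee
The field $\alpha^j$ equals $\alpha$ on the $j$th half, is its mirror image up to signs on the other half, and vanishes on the crossing bonds.

Among the maximizers of ${\cal Q}$ on the cube $|\alpha_b|\le1$, choose one with the fewest nonzero entries. If it had a nonzero entry, we could cut through that bond. Both $\alpha^1$ and $\alpha^2$ would be maximizers, and one of them would have fewer nonzero entries. So the maximum is ${\cal Q}(0)=0$, and the claim follows by homogeneity.

Let $h$ be a real normalized eigenfunction of the negative lattice Laplacian, with eigenvalue $0<\lambda\le4$, and let $O[f]=\sum_xh_xO_x[f]$. Then $X(\alpha)=O[f]$ for $\eta=1$ and $\alpha_b=(h_x-h_y)/\lambda$. The same is true for $\eta=-1$ and $\alpha_b=(h_x+h_y)/(8-\lambda)$. In both cases $\sum_b\alpha_b^2\le1/\lambda$, and so
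\be
|\la{\rm T}\,O[f]^2\ra_\beta|\le2\|f\|^2/\lambda .
\label{GD}
\ee

To turn this into a spectral estimate, take $f_+$ supported at $\tau,\tau'>0$, and let $f_-(\tau,\tau')=f_+(-\tau,-\tau')$. Applying Eq.~(\ref{GD}) to $f_+\pm f_-$ and subtracting gives $\la{\rm T}\,O[f_+]O[f_-]\ra_\beta\le2\|f_+\|^2/\lambda$. We let $\beta\to\infty$ with compactly supported $f_+$, and then pass by dominated convergence to
\be
f_+=e^{-\omega\min(\tau,\tau')-\Delta|\tau-\tau'|},\qquad\Delta=gV(0)/2,\qquad\|f_+\|^2=1/(2\omega\Delta),
\ee
where $\omega>0$. The time integrals produce the resolvent $R=(\cH+\Delta)^{-1}$ and the Hermitian dressed spin
\be
\tilde S_x=\frac\Delta2\sum_\sigma\sigma\,\big(c^\dagger_{x\sigma}Rc_{x\sigma}-c_{x\sigma}Rc^\dagger_{x\sigma}\big).
\ee
With $\tilde S(h)=\sum_xs_xh_x\tilde S_x$, the correlator equals $(2/\Delta)^2\|(\cH+\omega)^{-1}\tilde S(h)\Omega\|^2$, and it is at most $1/(\omega\Delta\lambda)$. If $\Pi_\omega$ is the spectral projector on $\cH\le\omega$, it follows that
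\be
\|\Pi_\omega\tilde S(h)\Omega\|^2\le\omega\Delta/\lambda .
\label{low}
\ee

The dressed spin is close to the physical one. Replacing $R$ by $1/(2\Delta)$ turns $\tilde S_x$ into exactly $S^z_x$. The difference is controlled by
\be
R-\frac1{2\Delta}=-\frac{R\,(\cH-\Delta)}{2\Delta},\qquad
(\cH-\Delta)\,c_{x\sigma}\Omega=\big([K,c_{x\sigma}]-g\,c_{x\sigma}\Phi_x\big)\Omega ,
\ee
and by the same identity for $c^\dagger_{x\sigma}$ with the sign of $\Phi_x$ reversed. Since $\|R\|\le1/\Delta$, the vector $r_x=(\tilde S_x-S^z_x)\Omega$ satisfies $\|r_x\|\le C(g^{-1}+\|\Phi_x\Omega\|)$. By Eq.~(\ref{apriori}), $\|r_x\|^2\le C/g$.

Define $S^z(h)$ and $r(h)$ in the same way as $\tilde S(h)$. Equations (\ref{fsum}) and (\ref{apriori}) bound the high-energy part of the physical spin:
\be
\|(1-\Pi_\omega)S^z(h)\Omega\|^2\le\omega^{-1}\la S^z(h)\cH S^z(h)\ra\le C/(g\omega).
\ee
We combine this with Eq.~(\ref{low}) and choose $\omega=\sqrt\lambda/g$, which gives
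\be
\la S^z(h)^2\ra\le C/\sqrt\lambda+2\|r(h)\|^2 .
\ee
No bound on the individual $r(h)$ is needed, because their squared norms, summed over orthonormal $h$, add up to at most $\sum_x\|r_x\|^2$. Let ${\cal S}(k)=\sum_xe^{ik\cdot x}s_x\la S^z_0S^z_x\ra$, so that $m_T^2={\cal S}(0)/L^2$. Summing over the modes with $0<|k|<\delta\le1$, we arrive at the infrared bound
\be
L^{-2}\sum_{0<|k|<\delta}{\cal S}(k)\le C\,(\delta+g^{-1}).
\label{IR}
\ee
It holds uniformly in $L$. At strong coupling, therefore, little spectral weight can sit near the ordering vector without belonging to the Bragg peak itself.

It remains to identify the spin correlations at fixed distances. We use the standard canonical transformation \cite{MGY}, with error bounds that allow for the $1/r$ tail. For each of the two orientations $d=(x,y)$ of a bond $b$, let $D_d^\dagger=-t_{xy}\sum_\sigma c^\dagger_{y\sigma}c_{x\sigma}P_b$ create a dipole. Then $[W,D_d^\dagger]=D_d^\dagger(U_1+\Phi_y-\Phi_x)$, where $U_1=V(0)-V(e_1)$ satisfies $u-u_M\le U_1\le C$. With $G=U_1^{-1}\sum_d(D_d^\dagger-D_d)$ we find
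\be
Y\equiv K+[G,W]=\sum_b(1-P_b)K_b(1-P_b)-\frac1{U_1}\sum_d\big[D_d^\dagger(\Phi_y-\Phi_x)+{\rm h.c.}\big].
\ee
This has the form $\sum_{ij}M_{ij}A_i^\dagger A_j$, where the $A_i$ are the local operators $D_d$, $Q_x$, $1-P_b$ and $K_b(1-P_b)$. Each of them vanishes on states that are neutral on its support, so $\sum_iA_i^\dagger A_i\le C\cN$. The matrix $M$ has $\ell^2$ operator norm at most $C$, since its only nonlocal block is the Fourier multiplier $(e^{\pm ik_j}-1)\hat V(k)$, which is bounded by Eq.~(\ref{V}). Commutation with $G$ keeps each $A_i$ local and bounded. The Schwarz inequality thus gives, in any state,
\be
|\la Y\ra|\le C\la\cN\ra,\qquad|\la[G,Y]\ra|\le CL\la\cN\ra^{1/2},\qquad\|[G,[G,Y]]\|\le CL^2 .
\ee
Using $[G,W]=Y-K$ in Taylor's formula, we obtain
\be
H'\equiv e^{G/g}He^{-G/g}=gW+Y+\frac1{2g}\big([G,K]+[G,Y]\big)+O(L^2/g^2),
\ee
with the remainder bounded in operator norm.

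When $[G,K_b]$ is compressed to the states that are neutral on its support, it becomes $-2U_1^{-1}P_bK_b^2P_b=8U_1^{-1}({\bf S}_x\cdot{\bf S}_y-\frac14)$. With $H_{\rm Heis}=\sum_b({\bf S}_x\cdot{\bf S}_y-\frac14)$ we therefore have, in any state,
\be
\Big|\Big\la H'-gW-\frac4{gU_1}H_{\rm Heis}\Big\ra\Big|\le C\big(\la\cN\ra+L^2/g^2\big).
\label{SW}
\ee
Let $E_{\rm Heis}$ be the ground state energy of the spin-1/2 Heisenberg model on the torus. Its ground state, used as a trial state for $H'$, gives $E_0\le4E_{\rm Heis}/(gU_1)+CL^2/g^2$. Now apply Eq.~(\ref{SW}) to the exact ground state $e^{G/g}\Omega$ of $H'$. For large $g$ the term $gW\ge cg\,\cN$ dominates the error $C\cN$, so the expectation of $H_{\rm Heis}$ in this state is at most $E_{\rm Heis}+CL^2/g$. Undoing the rotation changes it by at most $CL^2/g$. Hence
\be
L^{-2}\la H_{\rm Heis}\ra\le L^{-2}E_{\rm Heis}+C/g .
\label{energy}
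\ee

At this point we need one external result. Consider the translation-invariant states of the spin-1/2 Heisenberg antiferromagnet on ${\mathbb Z}^2$ that minimize the energy density, averaged over spin rotations, the symmetries of the square and time reversal. Let $\gamma_*$ be the infimum, over these states, of the weight at $k=0$ of the measure with Fourier coefficients $s_x\la S^z_0S^z_x\ra$. Then
\be
\gamma_*\ge7.6\times10^{-4}.
\label{input}
\ee
This is the certified bound of Ref.~\cite{Chadha}, Eq.~(26), in the form stated for all such states in Ref.~\cite{MS}, Corollary 1.3. We take it as given.

Take any sequence with $g_n\to\infty$ and $L_n\to\infty$, and pass to a subsequence along which $m_T^2$ and all local spin correlations converge. By Eq.~(\ref{apriori}) the limit is a state of spins 1/2. It is invariant under translations and spin rotations, and by Eq.~(\ref{energy}) it minimizes the Heisenberg energy density. The positive measures $\nu_n=L_n^{-2}\sum_k{\cal S}(k)\delta_k$ converge weakly to its measure $\nu$. The remaining symmetry averages do not change the weight at $k=0$, so $\nu(\{0\})\ge\gamma_*$. Since the ball $|k|<\delta$ is open, Eq.~(\ref{IR}) gives
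\be
\gamma_*\le\nu(|k|<\delta)\le\liminf_n\nu_n(|k|<\delta)\le\lim_nm_T^2+C\delta .
\ee
Letting $\delta\to0$ shows that $\liminf m_T^2\ge\gamma_*$ along every such sequence. This is the analogue, for Eq.~(\ref{H}), of the lower bound in Theorem 1.2 of Ref.~\cite{MS}, and it uses no numerical input. Together with Eq.~(\ref{input}) it proves our main result: for $N=2$ and every $u>u_M$ there are finite $g_0(u)$ and $L_0(u)$ such that
\be
m_T^2\ge7\times10^{-4}\qquad\mbox{for all }g\ge g_0(u),\ L\ge L_0(u).
\label{main}
\ee
The threshold $g_0$ does not depend on $L$, so the order survives the thermodynamic limit at fixed coupling.

Finally we return to the CDW, for arbitrary $N$ and $u$, where the method of Ref.~\cite{FILS} applies directly. Let $V_+=V-\hat V(\bpi)\delta_{x,0}$, which annihilates $s_x$, and consider
\be
H(h)=K+\tfrac g2(Q-h)\cdot V_+(Q-h)+\tfrac g2\hat V(\bpi)\,\cN .
\ee
This has the form (\ref{split}), with $Q_y$ shifted by $h_y$ in the first factor of each product and by $-h_{\bar y}$ in the reflected factor. Its partition function is therefore a scalar product of two auxiliary vectors, and $Z(h)^2\le Z(h^1)Z(h^2)$. Here $h^j$ is the extension of $h$ from the $j$th half that is odd under the reflection.

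On any cube $|h_x|\le a$, choose a maximizer of $Z$ with the fewest bonds on which $h_x+h_y\ne0$. The argument used above shows that there are no such bonds. Thus $h\propto s$, and the maximum is $Z(0)$. At zero temperature $H(h)\ge E_0$ for all $h$. For a real normalized Fourier mode $h$ with $k\neq\bpi$, Eqs.~(\ref{V})--(\ref{fsum}) then give $\la(Q\cdot h)^2\ra\le C(g\lambda_{k-\bpi})^{-1/2}$. Summing over these modes,
\be
m_S^2\ge\la Q_x^2\ra-C/\sqrt g .
\ee
For odd $N$ we always have $Q_x^2\ge1/4$. For $u<u_M$ and large $L$ we have $\hat V(\bpi)<0$. In that case we compare the checkerboard trial energy $g\hat V(\bpi)N^2L^2/8$ with $H\ge-2NL^2+\frac g2\hat V(\bpi)\cN$, and find $\la Q_x^2\ra\ge N^2/4-C/g$. Therefore
\be
\liminf_{L\to\infty}m_S^2\ge\frac14-\frac C{\sqrt g}\quad(N\ {\rm odd}),\qquad
\liminf_{L\to\infty}m_S^2\ge\frac{N^2}4-\frac C{\sqrt g}\quad(u<u_M).
\label{CDW}
\ee
Equations (\ref{noCDW}) and (\ref{CDW}) settle the occurrence of the CDW at strong coupling for every $N$ and every $u\neq u_M$. It depends on the parity of $N$ and the sign of $u-u_M$, and there is no critical value of $N$.

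These results have definite limits. The threshold $g_0(u)$ comes from a compactness argument and is not explicit, so nothing follows about suspended graphene at its actual coupling. We prove long-range order of the mass operator, and we do not prove a single-particle gap. The order is established where it is driven by the lattice scale, which leaves open both the nature of the transition and the existence of a finite $N_c$ in the continuum theory. The honeycomb lattice is not covered, and we know of no analogue of Eq.~(\ref{input}) for it.

In summary, we have shown that the staggered-fermion version of the Coulomb problem of Ref.~\cite{K} breaks chiral symmetry at the physical value $N=2$, for all sufficiently large finite couplings and every $u\ne u_M$. In this regularization the excitonic transition is reached in an isolated sheet, with no help from neighboring layers. For $u>u_M$, where the electrostatic energy is positive definite, the ground state has triplet order that breaks the continuous spin symmetry, and the site-centered CDW is excluded.

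\end{document}
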